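\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\scshape Ball packings with superpolynomial chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The contact graph of a ball packing has the balls as vertices and the tangent pairs as edges. Bagchi and Datta asked how large its chromatic number can be in $\R^d$. The known lower bounds are linear in $d$, while the known upper bounds are exponential. We show that the answer is not bounded by any polynomial: there are packings in $\R^d$ that require $\exp(\Omega(d^{1/3}))$ colours. Moreover, the balls in these packings are congruent and the clique number is bounded by an absolute constant.
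\end{abstract}

\section{Introduction}

A \emph{ball packing} in $\R^d$ is a finite family of closed balls with disjoint interiors. Its \emph{contact graph} has one vertex for each ball, and two vertices are adjacent if the corresponding balls touch. We denote by $\chi_d$ the largest chromatic number of the contact graph of a ball packing in $\R^d$, and by $\chi_d^*$ the same quantity for packings of congruent balls. Contact graphs of congruent balls are also known as \emph{minimum distance graphs}; see Swanepoel~\cite{Swa18} for a survey.

Contact graphs in the plane are planar, and the four colour theorem gives $\chi_2=4$. The case $d=3$ was studied by Maehara~\cite{Mae07}, and Bagchi and Datta~\cite{BD13} posed the problem of determining $\chi_d$ in general, as a higher-dimensional version of the map colouring problem. The number of balls touching a smallest ball of a packing is at most the kissing number of $\R^d$, so greedy colouring and the bound of Kabatiansky and Levenshtein~\cite{KL78} give $\chi_d\le 2^{(0.401+o(1))d}$. In the other direction, a regular simplex shows that $\chi_d^*\ge d+1$. Chen~\cite{Che17} used generalised quadrangles to prove that $\chi_d^*\ge q^3+1$ when $d=q^3-q^2+q$ and $q$ is a prime power. To our knowledge, no superlinear lower bound was known for either $\chi_d$ or $\chi_d^*$.

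This contrasts with two neighbouring problems. Unit distance graphs in $\R^d$ may have exponential chromatic number by a theorem of Frankl and Wilson~\cite{FW81}, and graphs formed by the \emph{largest} distance in a point set may have chromatic number $\exp(\Omega(\sqrt d))$ by a theorem of Kahn and Kalai~\cite{KK93}. Both proofs use many pairs of points that are closer than the adjacent pairs, which is precisely what a packing forbids.

Also related is the work of Lichev and Mihaylov~\cite{LM21} on \emph{annulus graphs}, in which two points are adjacent if their distance lies in a prescribed interval. They showed that the chromatic number of such a graph may exceed its clique number by an exponential factor. Their idea is to join the \emph{far} pairs on a sphere, to control independent sets by an extremal theorem for the ambient space, and to carry this control over to a random finite sample. They then exchange far and near pairs, by complementation, to treat unit disc graphs. Like them, we bound the chromatic number through the independent sets of a graph on a sphere. However, the edges of a minimum distance graph all have exactly the same length, so we need both a different ambient set and a different way to exchange far and near.

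\subsection{Our results}

For a graph $G$, we write $|G|$, $\alpha(G)$, $\omega(G)$ and $\chi(G)$ for its order, independence number, clique number and chromatic number. Our main theorem settles in the negative the question whether $\chi_d$ has polynomial growth.

\begin{theorem}\label{thm 1}
There are constants $c_0,\omega_0>0$ such that, for every sufficiently large $d$, there is a packing of congruent balls in $\R^d$ whose contact graph $G$ satisfies
\[
\chi(G)\ge \frac{|G|}{\alpha(G)}\ge \exp\big(c_0\,d^{1/3}\big)\qquad\text{and}\qquad \omega(G)\le\omega_0 .
\]
\end{theorem}

Thus $\exp(c_0d^{1/3})\le\chi_d^*\le\chi_d\le\exp(O(d))$. We do not determine whether the growth is exponential.

The ambient set is provided by the second theorem. Inner products of uniformly random points on a sphere are distributed symmetrically about zero. We need a set in which a fixed negative correlation is abundant, while comparable positive correlations do not occur at all.

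\begin{theorem}\label{thm 2}
For every $\eta\in(0,1)$ there are constants $c,\beta\in(0,1)$ such that, for every sufficiently large $D$, there is a set $V\subseteq\{-1,1\}^D$ with $|V|\ge e^{\beta D}$ and the following properties:
\begin{enumerate}[(i)]
\item\label{pt 1} $\ip uv\le\eta cD$ for all distinct $u,v\in V$;
\item\label{pt 2} every set $B\subseteq V$ with $|B|\ge|V|^{1-\beta}$ contains a point $u$ for which at least $|V|^{1/3}$ points $v\in B$ satisfy $|\ip uv+cD|\le\eta cD$.
\end{enumerate}
\end{theorem}

The pairs in~\eqref{pt 2} are the edges of an annulus graph on $V$ with radii $\sqrt{2D(1+c\pm\eta c)}$.

\paragraph{Outline of the proofs.} To deduce Theorem~\ref{thm 1} from Theorem~\ref{thm 2}, we append a short random label to every point of $V$. The theorem of Frankl and R\"odl~\cite{FR87} and the container argument of Kleitman and Winston~\cite{KW82} show that every large set of labelled points contains a pair with one \emph{exact} negative inner product. (Independent sets in random samples of far-pair graphs were also analysed by Feige, Langberg and Schechtman~\cite{FLS04}.) A cubic map then turns these far pairs into the closest pairs. It is modelled on the quadratic map of Kahn and Kalai~\cite{KK93}, and it is applicable because of property~\eqref{pt 1}.

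For Theorem~\ref{thm 2}, we take an algebraic geometry code and a random word $t$, and we join two codewords if their difference agrees with $t$ in more positions than a nonzero codeword can have zeros. Codes with many words this close to one centre were used by Dumer, Micciancio and Sudan~\cite{DMS03}; see also Ashikhmin, Barg and Vl\u{a}du\c{t}~\cite{ABV01} for a related count. We need more, namely that these words occur as differences in every large set. We prove this by a spectral argument with signed edge weights, as in Lov\'asz~\cite{Lov79}. The weights come from Lagrange interpolation.

\paragraph{Plan of the paper.} Section~\ref{sec 1} derives Theorem~\ref{thm 1} from Theorem~\ref{thm 2}, which is proved in Section~\ref{sec 2}. Section~\ref{sec 3} describes what remains open.

\section{Proof of Theorem~\ref{thm 1}}\label{sec 1}

For a finite set $X$ of unit vectors and $\theta\in(0,1)$, let $G(X,\theta)$ be the graph on $X$ in which $x$ and $y$ are adjacent if $\ip xy=-\theta$. We begin with the exchange of far and near pairs.

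\begin{lemma}\label{lem cubic}
Let $X\subseteq\R^k$ be a finite set of unit vectors such that $\ip xy<\theta/2$ for all distinct $x,y\in X$. Then $G(X,\theta)$ is the contact graph of a packing of congruent balls in $\R^{k^2+k^3}$.
\end{lemma}

\begin{proof}
Define $\Phi(x)=\big(\sqrt{3\theta/2}\;x\otimes x,\ x\otimes x\otimes x\big)$. Then $\ip{\Phi(x)}{\Phi(y)}=p(\ip xy)$, where
\[
p(s)=s^3+\frac{3\theta}{2}s^2=\frac{\theta^3}{2}-(s+\theta)^2\Big(\frac\theta2-s\Big).
\]
Set $\rho^2=2p(1)-\theta^3>0$. For distinct $x,y\in X$ and $s=\ip xy$, we get
\[
|\Phi(x)-\Phi(y)|^2=2p(1)-2p(s)=\rho^2+2(s+\theta)^2\Big(\frac\theta2-s\Big).
\]
Since $s<\theta/2$, this is at least $\rho^2$, with equality if and only if $s=-\theta$. Hence the balls of diameter $\rho$ centred at the points of $\Phi(X)$ form the required packing.
\end{proof}

The rest of the section constructs a set to which Lemma~\ref{lem cubic} applies.

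\begin{lemma}\label{lem exact}
There are constants $c_1,\theta_0>0$ such that, for every sufficiently large $D$, there are $\theta\in[\theta_0,1)$ and a finite set $X$ of unit vectors in $\R^{2D}$ such that $\ip xy<\theta/2$ for all distinct $x,y\in X$, and
\[
\alpha(G(X,\theta))\le e^{-c_1D}|X|.
\]
\end{lemma}

The proof requires two preliminary lemmas. The first one provides the labels, and relies on the following result.

\begin{theorem}[special case of Theorem~1.4 in~\cite{FR87}]\label{thm FR}
There is a constant $\varepsilon_1>0$ with the following property. Let $i\in[m/8,3m/8]$ be an integer, and let $\mathcal F,\mathcal F'$ be families of subsets of $[m]$ such that $|F\cap F'|\ne i$ for all $F\in\mathcal F$ and $F'\in\mathcal F'$. Then $|\mathcal F||\mathcal F'|\le(4-\varepsilon_1)^m$.\qed
\end{theorem}

\begin{lemma}\label{lem labels}
There is a constant $\varepsilon>0$ such that the following holds. Let $m$ be a sufficiently large multiple of $8$, let $M\in[1,m/4]$ be an integer, and set $T=(M+1)m/8$. Then there is a nonempty set $\Ll\subseteq\R^{2m}$ of at most $4^m$ vectors, all of squared norm $4T$, with the following property. For all $U,U'\subseteq\Ll$ of size at least $2e^{-\varepsilon m}|\Ll|$, every integer in $[T,3T]$ equals $\ip\ell{\ell'}$ for some $\ell\in U$ and $\ell'\in U'$.
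\end{lemma}

\begin{proof}
Let $Q$ be the set of vectors in $\{0,1\}^m$ with $m/2$ ones, so that $|Q|\ge2^m/(m+1)$. By Theorem~\ref{thm FR}, if $\varepsilon$ is small and $m$ is large, then any two subsets of $Q$ of density at least $e^{-\varepsilon m}$ realise every integer in $[m/8,3m/8]$ as an inner product. Define
\[
\Ll=\{(x,\sqrt M\,y):x,y\in Q\}.
\]
Since $M\le m/4$, every integer in $[T,3T]$ can be written as $i_1+Mi_2$ with integers $i_1,i_2\in[m/8,3m/8]$.

Call $y\in Q$ \emph{popular} for $U$ if the set $U_y=\{x:(x,\sqrt M\,y)\in U\}$ has density at least $e^{-\varepsilon m}$ in $Q$. The popular vectors have density at least $e^{-\varepsilon m}$ in $Q$, as otherwise $U$ would have density less than $2e^{-\varepsilon m}$ in $\Ll$. The same holds for $U'$. Thus we may first choose $y$ popular for $U$ and $y'$ popular for $U'$ with $\ip y{y'}=i_2$, and then choose $x\in U_y$ and $x'\in U'_{y'}$ with $\ip x{x'}=i_1$.
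\end{proof}

The second lemma is due to Kleitman and Winston~\cite{KW82}; see also~\cite{Sam15}. We include the short proof.

\begin{lemma}\label{lem containers}
Let $\delta,\Delta>0$, and let $\Gamma$ be a graph in which every set of at least $\delta|\Gamma|$ vertices induces a subgraph of maximum degree at least $\Delta$. Then there is a family $\Zz$ of at most $(|\Gamma|+1)^{|\Gamma|/\Delta}$ vertex sets, each of size at most $(\delta+1/\Delta)|\Gamma|$, such that every independent set is contained in a member of $\Zz$.
\end{lemma}

\begin{proof}
Fix an ordering of the vertices. Given an independent set $I$, start with $U=V(\Gamma)$ and $J=\emptyset$. As long as $|U|\ge\delta|\Gamma|$, let $x$ be the first vertex of maximum degree in $\Gamma[U]$. If $x\notin I$, delete $x$ from $U$. If $x\in I$, add $x$ to $J$, and delete $x$ and its neighbours from $U$.

In the end, $I\subseteq J\cup U$, $|U|<\delta|\Gamma|$ and $|J|\le|\Gamma|/\Delta$. Moreover, running the procedure with $J$ in place of $I$ produces the same steps, so $J$ determines $U$. The sets $J\cup U$ therefore form the required family.
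\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem exact}]
Apply Theorem~\ref{thm 2} with $\eta=1/25$ to obtain $c$, $\beta$ and $V$, and write $N=|V|\in[e^{\beta D},2^D]$. Set
\[
\kappa=\min\{\beta/120,\ \eta c/2\}\qquad\text{and}\qquad m=8\lfloor\kappa D\rfloor .
\]
Then $4^m\le N^{1/10}$ and $2m\le D$. Choose a multiple $T=(M+1)m/8$ of $m/8$ in the interval $[\eta cD+1,\,2\eta cD]$. The integer $M$ is positive and bounded independently of $D$, so Lemma~\ref{lem labels} gives a set of labels $\Ll$ with $|\Ll|\le N^{1/10}$.

All vectors in $V\times\Ll\subseteq\R^{D+2m}$ have squared norm $D+4T$. Set $\tau=\lceil cD\rceil-2T\ge(1-4\eta)cD$. For distinct $u,v\in V$ and any $\ell,\ell'\in\Ll$, property~\eqref{pt 1} gives
\begin{equation}\label{eq gap}
\ip{(u,\ell)}{(v,\ell')}\le\eta cD+4T\le9\eta cD<\tau/2 .
\end{equation}
Let $\Gamma$ be the graph on $V\times\Ll$ in which two vectors are adjacent if their inner product is $-\tau$. Define
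\[
\delta=N^{-\beta'},\quad\text{where }\beta'=\min\{1/10,\ \beta/2,\ \varepsilon\kappa\},\qquad\text{and}\qquad \Delta=N^{7/30}.
\]
For large $D$, we have $\delta\ge2N^{-\beta}$ and $\delta\ge4e^{-\varepsilon m}$.

\begin{claim}\label{cl degree}
Every set $U\subseteq V\times\Ll$ with $|U|\ge\delta|\Gamma|$ induces a subgraph of maximum degree at least $\Delta$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl degree}]
For $v\in V$, let $U_v=\{\ell:(v,\ell)\in U\}$, and let $B=\{v:|U_v|\ge\delta|\Ll|/2\}$. Then $|B|\ge\delta N/2\ge N^{1-\beta}$. Take $u\in B$ as in property~\eqref{pt 2}. For each of the at least $N^{1/3}$ corresponding points $v\in B$, the integer
\[
-\tau-\ip uv=2T-\big(\ip uv+\lceil cD\rceil\big)
\]
lies in $[T,3T]$. By Lemma~\ref{lem labels}, it equals $\ip\ell{\ell'}$ for some $\ell\in U_u$ and $\ell'\in U_v$, which means that $(u,\ell)$ is adjacent to $(v,\ell')$. Some label $\ell$ is used in this way for at least $N^{1/3}/|\Ll|\ge\Delta$ points $v$.
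\end{proof}

Let $\Zz$ be the family given by Lemma~\ref{lem containers}. Since $|\Gamma|\le N^{11/10}$ and $\delta\ge N^{-1/10}$, its members have size at most $2\delta|\Gamma|$, and
\[
\ln|\Zz|\le N^{13/15}\ln(N^{11/10}+1)\le\delta N .
\]
Choose a label $\ell(v)\in\Ll$ for every $v\in V$, uniformly and independently, and set $X_0=\{(v,\ell(v)):v\in V\}$. For $Z\in\Zz$, the variable $|X_0\cap Z|$ is a sum of independent indicators and has mean $|Z|/|\Ll|\le2\delta N$. Hence
\[
\mathbb P\big(|X_0\cap Z|\ge6\delta N\big)\le e^{-6\delta N}\,\E\,e^{|X_0\cap Z|}\le e^{-6\delta N+2(e-1)\delta N}\le e^{-2\delta N}.
\]
By a union bound, there is a choice of labels for which $|X_0\cap Z|<6\delta N$ for all $Z\in\Zz$. For this choice,
\[
\alpha(\Gamma[X_0])<6\delta N\le6e^{-\beta\beta'D}|X_0| .
\]

Finally, let $X=X_0/\sqrt{D+4T}$ and $\theta=\tau/(D+4T)$. Then $c/2\le\theta<1$, and $G(X,\theta)$ is isomorphic to $\Gamma[X_0]$. By~\eqref{eq gap}, distinct points of $X$ have inner product less than $\theta/2$. The lemma follows with $\theta_0=c/2$ and $c_1=\beta\beta'/2$.
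\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm 1}]
Apply Lemma~\ref{lem exact} with $D=\lfloor(d/12)^{1/3}\rfloor$. Since $(2D)^2+(2D)^3\le d$, Lemma~\ref{lem cubic} shows that $G=G(X,\theta)$ is the contact graph of a packing of congruent balls in $\R^d$. It satisfies $\chi(G)\ge|G|/\alpha(G)\ge e^{c_1D}$. If $x_1,\dots,x_k$ form a clique in $G$, then
\[
0\le|x_1+\dots+x_k|^2=k-k(k-1)\theta,
\]
so $\omega(G)\le1+1/\theta_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm 2}}\label{sec 2}

The parameters are chosen in the following order. First, fix an odd positive integer $j$ and a number $\gamma\le1/10$, which is a negative integer power of $2$, such that
\begin{equation}\label{eq j}
0.9^j\le\eta/2\qquad\text{and}\qquad|y^j-1|\le\eta/2\quad\text{for all }y\in[1-2\gamma,1+2\gamma].
\end{equation}
Next, fix a power $q$ of $4$ that is sufficiently large in terms of $\gamma$. Finally, let $g$ be a sufficiently large power of $\sqrt q$, and define the integers
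\[
n=(\sqrt q-1)g,\qquad A=100g,\qquad L=\gamma A .
\]
Throughout the section, $K$ denotes a constant that depends only on $\gamma$ and may change from one occurrence to the next. In particular, it does not depend on $q$ or $g$. We will often use that
\begin{equation}\label{eq ratios}
A+L\le110g,\qquad(A+L)/n\le Kq^{-1/2},\qquad n/L\le Kq^{1/2}.
\end{equation}

\subsection{The code and its graph}

\begin{theorem}[Garcia and Stichtenoth~\cite{GS96}]\label{thm GS}
Let $q$ be the square of a prime power and let $g=(\sqrt q)^{\,i}$ for an integer $i\ge1$. There is a function field with constant field $\F_q$, genus at most $g$, and more than $(\sqrt q-1)g$ rational places.\qed
\end{theorem}

For $x\in\F_q^n$, let $z(x)$ be the number of zero coordinates of $x$, and let $|x|=n-z(x)$.

\begin{lemma}\label{lem code}
There is a linear subspace $\Cc\subseteq\F_q^n$ such that:
\begin{enumerate}[(a)]
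\item\label{code a} $q^{89g}\le|\Cc|\le q^{91g}$;
\item\label{code b} $z(x)\le0.9A$ for every nonzero $x\in\Cc$;
\item\label{code c} the projection of $\Cc$ to any set of at most $88g$ coordinates is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the usual one-point code; see Chapter~2 of~\cite{Sti09}. Take distinct rational places $P_0,\dots,P_n$ of the field in Theorem~\ref{thm GS}, and let $g'\le g$ be its genus. Evaluate the Riemann--Roch space of the divisor $90gP_0$ at $P_1,\dots,P_n$. A nonzero function in this space has at most $90g<n$ zeros, so evaluation is injective and~\eqref{code b} holds. The space of any divisor of degree $k\ge2g$ has dimension $k+1-g'$, which gives~\eqref{code a}. It also shows that vanishing at $i\le88g$ given places $P_1,\dots,P_n$ lowers the dimension by exactly $i$, which gives~\eqref{code c}.
\end{proof}

Given $t\in\F_q^n$, let $s(x)=|\{i:x_i=t_i\}|$. Call $x\in\Cc$ \emph{typical} if $z(x)<L$ and $s(x)<A+2L$, and define
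\[
S=\{x\in\Cc:x\text{ is typical and }s(x)\ge A\}.
\]
Note that $0\notin S$. Since the characteristic is $2$, sums and differences of codewords coincide. The main step of the proof is the next lemma.

\begin{lemma}\label{lem main}
There is $t\in\F_q^n$ such that every set $B\subseteq\Cc$ with $|B|\ge|\Cc|^{1-\gamma/100}$ contains a word $u$ for which at least $|\Cc|^{1/3}$ words $v\in B$ satisfy $u+v\in S$.
\end{lemma}

To prove it, we construct a real function supported on $S$ that has mean close to $1$ and whose other Fourier coefficients are exponentially small.

\subsection{Signed weights}

Let $\psi(\xi)=(-1)^{\mathrm{Tr}(\xi)}$, where $\mathrm{Tr}$ is the trace from $\F_q$ to $\F_2$, and let $\psi_y(x)=\psi(\sum_ix_iy_i)$. The restriction of $\psi_y$ to $\Cc$ depends only on the coset $Y=y+\Cc^\perp$ of the dual code, and the $|\Cc|$ cosets give all characters of $\Cc$. For $f:\Cc\to\R$, we write $\widehat f(Y)=\E_{x\in\Cc}f(x)\psi_y(x)$.

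Let $I=\{A,A+1,\dots,A+L\}$. For $a\in I$, let $E$ be a uniformly random subset of $[n]$ of size $a$, and define
\[
\nu_a(x)=q^a\,\mathbb P_E(x\text{ and }t\text{ agree on }E)=q^a\binom{s(x)}{a}\Big/\binom na\qquad(x\in\Cc).
\]
The probability that $E$ contains a given set of size $k$ is
\[
p_k(a)=\frac{a(a-1)\cdots(a-k+1)}{n(n-1)\cdots(n-k+1)}\in\big[0,(a/n)^k\big].
\]
We regard $p_k$ as a polynomial of degree $k$. It satisfies $p_k(0)=0$ for $k\ge1$, and $p_0=1$. The sum of $\psi_y(x+t)$ over all $y$ supported in $E$ is $q^a$ if $x$ and $t$ agree on $E$, and is $0$ otherwise. Averaging over $E$, we obtain $\nu_a(x)=\sum_yp_{|y|}(a)\psi_y(t)\psi_y(x)$, and therefore
\begin{equation}\label{eq fourier}
\widehat{\nu_a}(Y)=\sum_{y\in Y,\ |y|\le L}p_{|y|}(a)\psi_y(t)+R_a(Y),\qquad\text{where}\quad R_a(Y)=\sum_{y\in Y,\ L<|y|\le a}p_{|y|}(a)\psi_y(t).
\end{equation}
The first sum will be removed by interpolation. The second one is small when $t$ is random.

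\begin{lemma}\label{lem moments}
Let $t\in\F_q^n$ be uniformly random. With probability more than $1/2$, we have $|R_a(Y)|\le q^{-L/50}$ for all $a\in I$ and all cosets $Y$.
\end{lemma}

\begin{proof}
Fix $a$ and $Y$. We first observe that, for every $E\subseteq[n]$ with $|E|\le a$,
\begin{equation}\label{eq support}
\text{at most $q^{|E|/5}$ vectors of $Y$ are supported in $E$.}
\end{equation}
Indeed, any two of them differ by a vector of $\Cc^\perp$ supported in $E$. By Lemma~\ref{lem code}\eqref{code c}, such vectors form a space of dimension at most $\max\{|E|-88g,0\}$. This is at most $|E|/5$, because $|E|\le110g$.

Let $r=25/\gamma$. By orthogonality of characters,
\[
\E_t\,R_a(Y)^{2r}=\sum\ \prod_{i=1}^{2r}p_{|y_i|}(a),
\]
where the sum is over all $(y_1,\dots,y_{2r})\in Y^{2r}$ with $y_1+\dots+y_{2r}=0$ and $L<|y_i|\le a$ for every $i$. Consider the tuples with a given value of $W=\sum_i|y_i|$. We have $2rL<W\le220rg\le n$, where the last inequality holds because $q$ is large.

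Since the vectors sum to zero, no coordinate belongs to exactly one of their supports. Hence all supports lie in a common set of size $\lfloor W/2\rfloor$. By~\eqref{eq ratios}, the number of choices for this set is at most
\[
\binom n{\lfloor W/2\rfloor}\le\Big(\frac{2en}{W}\Big)^{W/2}\le(Kq^{1/4})^W .
\]
Given this set, there are at most $2^{rW}$ choices for the $2r$ supports. Given the supports, there are at most $q^{W/5}$ choices for the vectors by~\eqref{eq support}. Each tuple contributes at most $(a/n)^W\le(Kq^{-1/2})^W$. Altogether, these tuples contribute at most
\[
\big(Kq^{1/4+1/5-1/2}\big)^W=\big(Kq^{-1/20}\big)^W\le q^{-W/25}.
\]
Summing over $W>2rL$ and using $q^{-1/25}\le1/2$, we get $\E_t\,R_a(Y)^{2r}\le q^{-2rL/25}$. Markov's inequality now gives
\[
\mathbb P\big(|R_a(Y)|>q^{-L/50}\big)\le q^{-rL/25}=q^{-100g}.
\]
There are at most $(L+1)q^{91g}$ pairs $(a,Y)$, so a union bound finishes the proof.
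\end{proof}

We also need to know that the atypical words carry little weight. Define
\[
Z_a=\E_{x\in\Cc}\big[\nu_a(x)\,\one_{x\text{ is not typical}}\big].
\]

\begin{lemma}\label{lem typical}
Let $t\in\F_q^n$ be uniformly random. With probability at least $1/2$, we have $Z_a\le q^{-L/50}$ for all $a\in I$.
\end{lemma}

\begin{proof}
Set $\zeta=\binom nLq^{-L}$, so that $\zeta\le(Kq^{-1/2})^L$ by~\eqref{eq ratios}. By Lemma~\ref{lem code}\eqref{code c}, the proportion of words $x\in\Cc$ with $z(x)\ge L$ is at most $\zeta$. Since $\E_t\,\nu_a(x)=1$ for every $x$, these words contribute at most $\zeta$ to $\E_t Z_a$.

Next, fix $x$ and a set $E$ of size $a$, and condition on the event that $x$ and $t$ agree on $E$, which has probability $q^{-a}$. If $s(x)\ge A+2L$, then $x$ and $t$ agree in at least $L$ further coordinates, and this has conditional probability at most $\zeta$. Hence $\E_t[\nu_a(x)\one_{s(x)\ge A+2L}]\le\zeta$.

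It follows that $\E_t Z_a\le2\zeta$. By Markov's inequality, with probability at least $1/2$,
\[
\sum_{a\in I}Z_a\le4(L+1)\zeta\le(Kq^{-1/2})^L\le q^{-L/50}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem main}]
Fix $t$ satisfying the conclusions of both Lemma~\ref{lem moments} and Lemma~\ref{lem typical}. For $a\in I$, let
\[
\lambda_a=\prod_{a'\in I\setminus\{a\}}\frac{a'}{a'-a}.
\]
By Lagrange interpolation, $\sum_a\lambda_ap(a)=p(0)$ for every polynomial $p$ of degree at most $L$. Moreover,
\begin{equation}\label{eq lagrange}
\sum_{a\in I}|\lambda_a|\le\sum_{i=0}^L\frac{(2A)^L}{i!\,(L-i)!}=\frac{(4A)^L}{L!}\le\Big(\frac{4e}{\gamma}\Big)^L .
\end{equation}
Define $w=\one_S\sum_a\lambda_a\nu_a$. Applying the interpolation identity to $p_0,\dots,p_L$ in~\eqref{eq fourier}, we see that only the term $y=0$ survives from the first sum. That is,
\[
\sum_{a\in I}\lambda_a\widehat{\nu_a}(Y)=\one_{Y=\Cc^\perp}+\sum_{a\in I}\lambda_aR_a(Y).
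\]
Each $\nu_a$ vanishes on the words with $s(x)<A$, so multiplying it by $\one_S$ changes each of its Fourier coefficients by at most $Z_a$. Thus, for every coset $Y$,
\begin{equation}\label{eq flat}
\big|\widehat w(Y)-\one_{Y=\Cc^\perp}\big|\le2\Big(\frac{4e}{\gamma}\Big)^Lq^{-L/50}\le q^{-L/100}=q^{-\gamma g}.
\end{equation}
We also need a pointwise bound. For $x\in S$ and $a\in I$, we have
\[
\nu_a(x)\le2^{A+2L}(qa/n)^a\le2^{120g}(Kq^{1/2})^{110g}.
\]
Together with~\eqref{eq lagrange}, this gives $|w(x)|\le K^gq^{55g}\le q^{56g}$ for all $x\in\Cc$.

Now let $B$ be as in the statement, let $f=\one_B$, and let $\delta=|B|/|\Cc|$. Then $\delta\ge q^{-0.91\gamma g}\ge2q^{-\gamma g}$. By~\eqref{eq flat} and Parseval's identity,
\[
\frac1{|\Cc|^2}\sum_{u,v\in B}w(u+v)=\sum_Y\widehat w(Y)\widehat f(Y)^2\ge\delta^2-q^{-\gamma g}\delta\ge\frac{\delta^2}2 .
\]
Hence at least $|B|^2q^{-56g}/2$ ordered pairs $(u,v)\in B^2$ satisfy $u+v\in S$. By Lemma~\ref{lem code}\eqref{code a}, some $u\in B$ is the first entry of at least
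\[
\frac{\delta|\Cc|}{2q^{56g}}\ge q^{(33-\gamma)g}\ge|\Cc|^{1/3}
\]
of these pairs.
\end{proof}

\subsection{Embedding the code in a cube}

It remains to represent agreement with $t$ by a negative inner product, and to amplify the gap between the $0.9A$ zeros allowed by Lemma~\ref{lem code} and the $A$ agreements of the words in $S$.

\begin{proof}[Proof of Theorem~\ref{thm 2}]
Set $c=(A/n)^j=(100/(\sqrt q-1))^j\in(0,1)$, which does not depend on $g$. Given a large $D$, let $g$ be the largest power of $\sqrt q$ satisfying
\[
g\le\frac{\eta^2c^2D}{1500\ln q}.
\]
Take $\Cc$ from Lemma~\ref{lem code} and $t$ from Lemma~\ref{lem main}. By the choice of $g$, we have $|\Cc|\ge e^{\beta D}$ for a constant $\beta\in(0,\gamma/100]$ that depends only on $\eta$.

Define a random function $\sigma_0:\Cc\to\{-1,1\}$ as follows. Choose $i\in[n]$ uniformly. If $t_i\ne0$, choose $\xi$ uniformly among the elements of $\F_q$ with $\psi(\xi t_i)=-1$. If $t_i=0$, choose $\xi\in\F_q$ uniformly. Then set $\sigma_0(u)=\psi(\xi u_i)$. Given $i$, the mean of $\psi(\xi x_i)$ is $1$ if $x_i=0$, is $-1$ if $x_i=t_i\ne0$, and is $0$ otherwise. Therefore
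\[
\E\,\sigma_0(u)\sigma_0(v)=b(u+v),\qquad\text{where}\quad b(x)=\frac{z(x)-|\{i:x_i=t_i\ne0\}|}{n}.
\]
For nonzero $x\in\Cc$, Lemma~\ref{lem code}\eqref{code b} gives $b(x)\le0.9A/n$. For $x\in S$, the number $-nb(x)$ lies between $s(x)-2z(x)$ and $s(x)$, and so it lies in $[(1-2\gamma)A,(1+2\gamma)A]$. Since $j$ is odd, \eqref{eq j} implies that
\begin{equation}\label{eq b}
b(x)^j\le\frac{\eta c}2\quad\text{for all }x\in\Cc\setminus\{0\},\qquad\text{and}\qquad|b(x)^j+c|\le\frac{\eta c}2\quad\text{for all }x\in S .
\end{equation}

Let $\sigma_1,\dots,\sigma_D$ be independent random functions, each a product of $j$ independent copies of $\sigma_0$, and set
\[
\varphi(u)=(\sigma_1(u),\dots,\sigma_D(u))\in\{-1,1\}^D .
\]
For fixed $u$ and $v$, the inner product $\ip{\varphi(u)}{\varphi(v)}$ is a sum of $D$ independent signs, each with mean $b(u+v)^j$. By Hoeffding's inequality, it differs from $Db(u+v)^j$ by more than $\eta cD/2$ with probability at most $2e^{-\eta^2c^2D/8}$. Since
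\[
|\Cc|^2\le q^{182g}<e^{\eta^2c^2D/8},
\]
there is an outcome in which this happens for no pair of distinct words. Fix such an outcome.

By~\eqref{eq b}, we have $\ip{\varphi(u)}{\varphi(v)}\le\eta cD<D$ whenever $u\ne v$. Thus $\varphi$ is injective, and $V=\varphi(\Cc)$ satisfies~\eqref{pt 1}. Again by~\eqref{eq b}, we have $|\ip{\varphi(u)}{\varphi(v)}+cD|\le\eta cD$ whenever $u+v\in S$. Property~\eqref{pt 2} now follows from Lemma~\ref{lem main}, because $\beta\le\gamma/100$.
\end{proof}

\section{Discussion}\label{sec 3}

Theorem~\ref{thm 1} shows that $\ln\chi_d$ and $\ln\chi_d^*$ lie between constant multiples of $d^{1/3}$ and $d$. The main remaining question is whether they are linear in $d$. Our constants are very small, so the construction gives nothing new in low dimensions.

The exponent $1/3$ comes entirely from Lemma~\ref{lem cubic}, since the graph in Lemma~\ref{lem exact} has chromatic number exponential in the dimension of its point set. Changing the polynomial in that lemma does not help. Maps built from tensor powers replace the inner product $s$ by a polynomial $p(s)$ with nonnegative coefficients, and we need $p$ to have a strict local maximum at $-\theta$. Such a polynomial of degree at most $2$ is convex, so degree $3$ is the least possible.

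The graphs in Theorem~\ref{thm 1} have bounded clique number, but the bound we obtain is large. It would be interesting to know whether triangle-free contact graphs, or contact graphs of large girth, can also require superpolynomially many colours. Finally, we did not use balls of different radii, and we do not know whether $\chi_d$ can be much larger than $\chi_d^*$.

\end{document}
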